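\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{algo}[1]{\begin{tcolorbox}[beforeafter skip=10pt]\textbf{#1}\begin{itemize}[itemsep=0pt,topsep=4pt]}{\end{itemize}\end{tcolorbox}}

\title{Combinatorial Correlation Clustering with a Single Flip}
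\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Correlation Clustering we partition the vertices of a graph, paying for each edge that is cut and each non-edge that is not.

Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang [STOC'24] showed that local search with flips gives a $(2-2/13+\eps)$-approximation in sublinear time and in the streaming model, and a $(2-1/8+\eps)$-approximation in a constant number of MPC rounds.

We give a short, self-contained proof of a slightly stronger theorem. One algorithm, with a single flip, achieves the ratio $2-1/6+\eps$ in all three models. On a graph with $n$ vertices and $m$ edges it takes $O(n\log n)$ time, or one pass and $O(n\log n)$ space, or a constant number of MPC rounds with $O(m\log n)$ total memory.
\end{abstract}

\section{Introduction}

Given a graph $G=(V,E)$ with $n$ vertices and $m$ edges, Correlation Clustering asks for a partition of $V$ that disagrees with $G$ on as few pairs as possible. The problem goes back to Bansal, Blum and Chawla~\cite{BBC04} and is APX-hard~\cite{CGW05}. The pivot algorithm of Ailon, Charikar and Newman~\cite{ACN08} has ratio $3$, and rounding the metric LP gives $2.06$~\cite{CMSY15}. Stronger relaxations brought the ratio below $2$~\cite{CLN22,CLLN23}, then to $1.485+\eps$~\cite{CCL24}, and recently to $1.387$~\cite{GS26}.

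\subsubsection*{Efficient algorithms}

Constant ratios in a constant number of Massively Parallel Computation (MPC) rounds were obtained in~\cite{CLMNP21,BCMT22}, and in sublinear time in~\cite{AW22}. Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang~\cite{CLPTYZ24} were the first to go below $2$ in these models. Their local search repeatedly inserts a new cluster. Between two searches they \emph{flip}: the edges cut by the previous solution become more expensive to cut.

Their proof has several layers. The ratio $2-2/13$ comes from a sequence of flips and a procedure that merges three clusterings. The search runs on a preclustered instance, imported from~\cite{CLLN23}, in which certain pairs are declared admissible. Each new cluster is built in batches, with a new sample for every batch. The search is then adapted to each model in turn. Later sublinear-time algorithms~\cite{CCL25} have better ratios, but they keep the preclustering and the cluster search, and add an LP solver and a rounding step.

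\subsection{Our Results}

We prove the following theorem from scratch. The only outside tools are standard tail bounds and sorting in the MPC model.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is an algorithm that w.h.p.\ returns a $(2-1/6+\eps)$-approximation for Correlation Clustering. It can be implemented
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item in $O(n\log n)$ time in the sublinear model;
\item in one pass and $O(n\log n)$ space in the streaming model;
\item for any constant $\delta>0$, in $O(1/\delta)$ MPC rounds with $n^\delta$ memory per machine and $O(m\log n)$ total memory.
\end{itemize}
\end{theorem}

The hidden constants depend on $\eps$ and, as in~\cite{CLPTYZ24}, are very large. Since $2-\frac16+\frac1{78}=2-\frac2{13}<2-\frac18$, the single choice $\eps=1/78$, for which they are absolute constants, gives the main theorem of that paper for all $\eps$ at once.

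\begin{corollary}[{\cite[Theorem 1]{CLPTYZ24}}]
For every $\eps>0$, a $(2-2/13+\eps)$-approximation can be found w.h.p.\ in $O(2^{\eps^{-O(1)}}n\log n)$ time, or in that much space in the streaming model. For $\delta=\Omega(1)$, a $(2-1/8+\eps)$-approximation can be found w.h.p.\ in $(\eps\delta)^{-O(1)}$ MPC rounds with $n^\delta$ memory per machine and $O(\eps^{-O(1)}m\log n)$ total memory.
\end{corollary}

\subsection{Techniques}

\paragraph{One flip suffices.}
Cluster insertion, the flip, and the comparison of two local optima with the optimum all come from~\cite{CLPTYZ24}. We observe that the pairs on which this comparison has slack meet every bad triangle. Adriaens and Tatti~\cite{AT26}, improving a factor $2$ of Veldt~\cite{Vel22}, showed that such a set has at least $\frac23\opt$ pairs. This gives the ratio $11/6$ after one flip, and the algorithm never has to merge clusterings.

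\paragraph{Preclustering without admissible pairs.}
As in~\cite{CLMNP21,AW22,CLLN23}, we first freeze the nearly isolated near-cliques. We need just one further property: the remaining vertices have total degree $O(\opt)$. Each of them can therefore afford an error of a small fraction of its degree.

\paragraph{One guess per cluster.}
In each round we split the graph into random windows of size comparable to their degrees, and look for the best cluster in each window. This is a dense quadratic problem, of the kind solved by guessing the optimum on a sample~\cite{AKK99,GGR98}. Batches are normally needed because many vertices may be almost indifferent between joining and staying out. We charge each vertex a small random fee for joining. By the argument behind the isolation lemma~\cite{MVV87,BV06}, few vertices are then close to indifferent, and all can decide simultaneously from one sample.

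\paragraph{Efficient implementations.}
We define the gain of an insertion so that the gains of disjoint insertions can be added up. A constant number of parallel rounds then gives an approximate local optimum in expectation, and we amplify only at the very end. The graph is read through two kinds of non-adaptive samples, both from~\cite{AW22}, so the same analysis covers the three models.

\subsection{Further Related Work}

The algorithm of~\cite{CLPTYZ24} is reimplemented in linear time and made dynamic in~\cite{CCL26}. Garc\'ia-Soriano and Schohn~\cite{GS26} implement cluster insertion in polynomial time without preclustering. They confine the search to a small set of vertices, as our windows do, and then apply weak regularity. In the streaming model, sketching matches any polynomial-time ratio in $n\,\mathrm{polylog}\,n$ space~\cite{AKP25}. Thus $11/6$ is not the best ratio known; our aim is a simple proof.

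\section{Preliminaries}

\paragraph{Graph notation.}
We write $N(v)$ for the \emph{closed} neighborhood of $v$, and set $d(v)=|N(v)|$ and $\vol(X)=\sum_{v\in X}d(v)$. An edge \emph{leaves} $S$ if it has exactly one endpoint in $S$. A \emph{bad triangle} is a triple of vertices spanning exactly two edges.

\paragraph{Correlation clustering.}
A \emph{clustering} $\cA$ is a partition of $V$, and $\cA(v)$ is the cluster of $v$. It \emph{violates} the edges it cuts and the non-edges it does not cut. The number of violated pairs is $\cost(\cA)$, and the minimum cost is $\opt$. A \emph{weight function} $w$ gives each edge $e$ a weight $w_e\in[1,4]$ and all non-edges a common weight $\nu\in[1,4]$. The weight of the violated pairs is $\cost_w(\cA)$. \emph{Inserting} a set $S$ means removing its vertices from their clusters and making $S$ a cluster.

\paragraph{Sampling.}
A \emph{probe} of $v$ is a uniformly random element of $N(v)$. A \emph{landmark sample of rate $\rho$} contains each vertex $u$ independently with probability $p_u=\min\{1,\rho/d(u)\}$, together with the list $N(u)$. The expected total length of these lists is at most $\rho n$. All probes and samples are independent.

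\subsection{Sublinear, streaming and MPC models}

In the \emph{sublinear} model, the degree and the $i$-th neighbor of a vertex are available in constant time. In the \emph{streaming} model, the edges are read once, in an arbitrary fixed order. In the \emph{MPC} model, the edges are spread over machines that communicate in synchronous rounds, each machine sending and receiving no more than its memory holds. Space is counted in words of $O(\log n)$ bits. Random reals are truncated to $O(\log n)$ bits, which affects the outcome with polynomially small probability. ``W.h.p.'' means with probability at least $1-n^{-c}$ for any desired constant $c$.

\section{Local Search with Flips}\label{sec:flip}

Fix a weight function $w$ and a clustering $\cA$. The \emph{gain} of a set $S$ is
\begin{align*}
g(S)={}&w(\text{edges inside $S$ cut by $\cA$})-w(\text{edges leaving $S$ not cut by $\cA$})\\
&+\frac\nu2\sum_{v\in S}\bigl(|\cA(v)\setminus N(v)|-|S\setminus N(v)|\bigr).
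\end{align*}
This is the saving from inserting $S$, except that separating a non-edge earns only half of its weight.

\begin{lemma}\label{lem:add}
Inserting disjoint sets $S_1,\dots,S_j$ decreases $\cost_w(\cA)$ by at least $\sum_i g(S_i)$.
\end{lemma}
\begin{proof}
A pair inside some $S_i$, or disjoint from all of them, contributes equally to the decrease and to the sum. Every other pair ends up cut, so it matters only if $\cA$ does not cut it. Such an edge $e$ contributes $-w_e$ to the decrease and $-w_e$ or $-2w_e$ to the sum. Such a non-edge contributes $\nu$ to the decrease and $\nu/2$ or $\nu$ to the sum.
\end{proof}

We measure local optimality against a reference clustering $\cO$ by
\[
\Gamma_w(\cA)=\sum_{C\in\cO}g(C).
\]
If no insertion improves $\cA$, then $\Gamma_w(\cA)\le0$. The procedure Local-Search of Section~\ref{sec:ls} will make $\Gamma_w$ small in expectation. We use it twice.

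\begin{algo}{One-Flip}
\item Let $w_1$ be $3$ on edges and $4$ on non-edges. Let $\cA\gets$ Local-Search$(w_1)$.
\item Let $w_2$ be $1$ on the edges not cut by $\cA$, and $2$ on all other pairs. Let $\cB\gets$ Local-Search$(w_2)$.
\item Output $\cA$ and $\cB$.
\end{algo}

\begin{theorem}\label{thm:flip}
For any clusterings $\cA,\cB,\cO$, with $w_1$ and $w_2$ as above,
\[
3\,\cost(\cA)+\cost(\cB)\le 8\,\cost(\cO)-\tfrac23\opt+\Gamma_{w_1}(\cA)+\Gamma_{w_2}(\cB).
\]
\end{theorem}

If $\cO$ is optimal and $\cA,\cB$ are local optima, the right side is at most $\frac{22}3\opt$, so one of $\cA,\cB$ costs at most $\frac{11}6\opt$. The proof uses the result of Adriaens and Tatti. We include a proof by their pivoting method.

\begin{lemma}[\cite{AT26}]\label{lem:pivot}
If a set $F$ of pairs contains a pair from every bad triangle, then $\opt\le\frac32|F|$.
\end{lemma}
\begin{proof}
Pick a uniformly random pivot $r$. Every other vertex $v$ joins its cluster independently, with probability $1$ if $rv$ is an edge outside $F$, $0$ if it is a non-edge outside $F$, $\frac14$ if it is an edge in $F$, and $\frac34$ if it is a non-edge in $F$. A pair is \emph{settled} if it has an endpoint in this cluster. Let a settled pair earn $\frac32$ if it is in $F$, and pay $1$ if it is violated. By induction on the remaining vertices, it suffices to show that the expected earnings cover the expected payments.

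A pair containing the pivot is violated only if it is in $F$. For the other pairs, fix a triple $u,v,z$, let each of its vertices be the pivot in turn, and add up the earnings and payments of the opposite pairs.

If no pair of the triple is in $F$, it is not a bad triangle and nothing is paid.

Suppose only $uv$ is in $F$, and let $x$ be its joining probability. If $zu$ and $zv$ are non-edges, nothing is paid. Otherwise the pivot $z$ settles $uv$, which earns $\frac32$. The payments total $\mathbf 1[uv\notin E]+2(1-x)$ if both $zu,zv$ are edges, and $\mathbf 1[uv\in E]+2x$ if exactly one is. Both expressions equal $\frac32$.

Finally, suppose $zu,zv\in F$, with joining probabilities $x,y$. A settled pair of $F$ has a surplus of at least $\frac12$, so we may assume $uv\notin F$. If $uv$ is an edge, the pivots $u$ and $v$ always settle $zv$ and $zu$, for a surplus of at least $1$. If it is a non-edge, their expected surplus is at least $(x+y)/2$, while $uv$ pays $xy\le(x+y)/2$.
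\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
For a given pair, let $a,b,o\in\{0,1\}$ indicate whether $\cA,\cB,\cO$ violate it. By the definition of $g$, the pair contributes $w_e(a-2o+ao)$ to $\Gamma_w(\cA)$ if it is an edge $e$, and $\nu(a-o)$ otherwise. Its contribution to $\Gamma_{w_1}(\cA)+\Gamma_{w_2}(\cB)$ is therefore
\begin{align*}
3(a-2o+ao)+(1+a)(b-2o+bo)&=(3a+b-8o)+(ab+ao+bo+abo)&&\text{for an edge,}\\
4(a-o)+2(b-o)&=(3a+b-8o)+(a+b+2o)&&\text{for a non-edge.}
\end{align*}
Let $F$ consist of the edges violated by at least two of the three clusterings and the non-edges violated by at least one. Summing over all pairs,
\[
\Gamma_{w_1}(\cA)+\Gamma_{w_2}(\cB)\ge3\,\cost(\cA)+\cost(\cB)-8\,\cost(\cO)+|F|.
\]
If neither edge of a bad triangle is in $F$, then one of the three clusterings cuts neither edge. That clustering violates the non-edge, which is thus in $F$. So $|F|\ge\frac23\opt$ by Lemma~\ref{lem:pivot}.
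\end{proof}

\section{Preclustering}\label{sec:pre}

\begin{definition}
An \emph{atom} is a nonempty set $K$ with $|N(v)\sd K|\le|K|/10$ for all $v\in K$. Given a family of disjoint atoms, the vertices outside them are \emph{free}, and $U$ is the set of free vertices. A clustering \emph{respects} the atoms if it splits none of them and puts no two in one cluster.
\end{definition}

\begin{lemma}\label{lem:ref}
For any family of disjoint atoms and any $0<\eps\le\frac14$, there is a clustering $\cO$ that respects the atoms, has $\cost(\cO)\le\opt+2\eps\,\vol(U)$, and in which every cluster $C$ other than a single free vertex satisfies
\begin{equation}\label{eq:dense}
|N(v)\cap C|\ge|C|/2+\eps\,d(v)\qquad\text{for all }v\in C.
\end{equation}
\end{lemma}
\begin{proof}
Take an optimal clustering and an atom $K$ of size $s$. Some cluster $C$ has $|C\cap K|\ge0.8s$. Otherwise more than $0.1s^2$ pairs inside $K$ are cut, and inserting $K$ saves more than $0.1s^2-\sum_{v\in K}|N(v)\sd K|\ge0$. Next, at least half of the pairs between $C\cap K$ and $C\setminus K$ are edges, or splitting $C$ would help. Hence $|C\setminus K|\le0.2s$. A vertex $v\in K\setminus C$ would be in at least $|N(v)\cap C|\ge0.7s$ violated pairs, but in at most $|N(v)\sd C|\le0.5s$ after moving to $C$. So $K\subseteq C$ and $|C|\le1.2s$. In particular, no cluster contains two atoms.

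Now, while some free vertex $v$ in a non-singleton cluster $C$ fails~\eqref{eq:dense}, make it a singleton. This adds $2|N(v)\cap C|-|C|-1<2\eps\,d(v)$ to the cost. A vertex of an atom of size $s$ satisfies~\eqref{eq:dense} throughout, since $0.9s\ge0.6s+1.1\eps s$.
\end{proof}

To find atoms, we compare nonempty sets by
\[
\dist(X,Y)=1-\frac{|X\cap Y|}{\max\{|X|,|Y|\}}.
\]
This is the total variation distance between the uniform distributions on $X$ and $Y$, and hence a metric. We write $\dist(u,v)$ for $\dist(N(u),N(v))$, and $\tau(r)$ for the mean of $\dist(u,r)$ over $u\in N(r)$. Let $\beta=1/200$ and $\gamma=\beta^2/3$, and let $c$ be a large constant.

\begin{algo}{Preclustering}
\item Draw a landmark sample $L$ of rate $\rho=c\log n$.
\item For $r\in L$, estimate $1-\tau(r)$ by averaging $\mathbf 1[z\in N(r)]\,d(u)/\max\{d(u),d(r)\}$ over $c\log n$ trials, where $u$ is a probe of $r$ and $z$ is a probe of $u$. Call $r$ \emph{tight} if the estimate of $\tau(r)$ is at most $2\gamma$.
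\item For tight $r$, estimate $|N(v)\cap N(r)|$ by summing $1/p_u$ over the $u\in L\cap N(v)\cap N(r)$ with $d(u)\le2d(r)$. Let $B_r$ be the set of $v$ for which the resulting estimate of $\dist(v,r)$ is at most $3\beta/2$.
\item For each tight $r$ in increasing order, output $B_r$ unless $r$ lies in a set output earlier.
\end{algo}

\begin{theorem}\label{thm:pre}
W.h.p., Preclustering outputs disjoint atoms with $\vol(U)\le c_0\,\opt$, where $c_0$ is an absolute constant. Moreover, $B_r$ is output exactly when $r$ is the smallest tight vertex in $B_r$, and $|B_r|\ge d(r)/2$.
\end{theorem}
\begin{proof}
\emph{The estimates.} By Chernoff bounds, w.h.p.\ all estimates of $\tau$ have error at most $\gamma$. Also, for all $r$ and $v$, the sum in the third step is within $\gamma d(r)$ of its mean, since the mean is at most $d(r)$ and each random term is at most $2d(r)/\rho$. A tight $r$ has $\tau(r)\le3\gamma$, so at most $6\gamma d(r)$ vertices $u\in N(r)$ have $d(u)>2d(r)$. Thus $\dist(v,r)$ is estimated within $7\gamma\le\beta/2$, and
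\[
\{v:\dist(v,r)\le\beta\}\subseteq B_r\subseteq\{v:\dist(v,r)\le2\beta\}.
\]

\emph{Each $B_r$ is an atom.} Let $D=d(r)$. Markov's inequality gives $|N(r)\setminus B_r|\le3\gamma D/\beta=\beta D$. For $v\in B_r$, both $N(v)\setminus N(r)$ and $N(r)\setminus N(v)$ have size at most $3\beta D$. So each vertex of $B_r\setminus N(r)$ has at least $D/2$ neighbors in $B_r\cap N(r)$, while each vertex of $B_r\cap N(r)$ has at most $3\beta D$ neighbors outside $N(r)$. Counting these edges gives $|B_r\setminus N(r)|\le6\beta D$. Hence $|N(v)\sd B_r|\le13\beta D\le|B_r|/10$ for all $v\in B_r$.

\emph{The output is disjoint.} If $B_r$ meets $B_{r'}$, then $\dist(r,r')\le4\beta$. Averaging the inequality $\dist(r,r')\le\dist(u,r)+\dist(u,r')$ over $u\in N(r)\cap N(r')$ improves this to
\[
\dist(r,r')\le\frac{6\gamma}{1-4\beta}\le7\gamma,
\]
so $r'\in B_r$ and $r\in B_{r'}$. It follows that ``$B_r$ meets $B_{r'}$'' is an equivalence relation on tight vertices, and that we output $B_r$ for the smallest $r$ in each class.

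\emph{The volume of $U$.} Let $C$ be a cluster of a fixed optimal clustering. For $v\in C$, put $e_v=|N(v)\sd C|$ and $x_v=\dist(N(v),C)$. Then $e_v\ge x_v\max\{d(v),|C|\}$, and $\sum_{v\in V}e_v=2\,\opt$. If the mean of $x_v$ over $C$ exceeds $\gamma/5$, then
\[
\vol(C)\le|C|^2+\sum_{v\in C}e_v\le(5/\gamma+1)\sum_{v\in C}e_v.
\]
Otherwise, at least half of the vertices $r\in C$ have $x_r\le2\gamma/5$. These have $d(r)\le2|C|$, so w.h.p.\ one of them, say $r$, is a landmark. Averaging $\dist(u,r)$ over $C$ instead of $N(r)$ changes the mean by at most $x_r$, so $\tau(r)\le\gamma/5+2x_r\le\gamma$ and $r$ is tight. Hence some $B_{r'}$ with $\dist(r,r')\le7\gamma$ is output, and it contains all $v\in C$ with $x_v\le\beta/2$. Every free $v\in C$ thus has $d(v)\le2e_v/\beta$. Summing over the clusters proves the bound.
\end{proof}

\section{Implementation of Local Search}\label{sec:ls}

From now on we fix the atoms given by Theorem~\ref{thm:pre}, an accuracy $\eps$ such that $1/\eps\ge4$ is an integer, and the clustering $\cO$ of Lemma~\ref{lem:ref}. We choose an integer $k$ large enough, and then $\theta>0$ small enough, that
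\[
\lambda=5k/\eps^4\quad\text{and}\quad\mu=e^{-\eps k}+k\theta/\eps\quad\text{satisfy}\quad24\lambda\mu\le\eps.
\]
We also put $\eta=\eps^2\theta$. All parameters of this section depend only on $\eps$.

\begin{definition}
A \emph{window} is a pair $(K,W)$, where $K$ is one of the atoms or is empty, $W\subseteq U$, and $|K\cup W|\le\lambda d(v)$ and $d(u)\le\lambda d(v)$ for all $u,v\in W$. Its \emph{value} is the maximum of $0$ and all $g(K\cup X)$ with $X\subseteq W$.
\end{definition}

\begin{algo}{Local-Search$(w)$}
\item Let $\cA_0$ consist of the atoms and of the free vertices as singletons.
\item For $i=1,\dots,R=\lceil4/\eta\rceil$: draw disjoint windows using Windows, and obtain $\cA_i$ from $\cA_{i-1}$ by inserting all the sets chosen by Select.
\item Output $\cA_i$ for a uniformly random $i\in\{0,\dots,R-1\}$.
\end{algo}

Select chooses at most one set $K\cup X$, with $X\subseteq W$, in each window $(K,W)$. Therefore the current clustering $\cA$ always respects the atoms and has $|\cA(v)|\le\lambda d(v)$ for all free $v$. We fix such an $\cA$ and analyze one round.

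\paragraph{Two formulas for the gain.}
Both follow by expanding the definition. First, for $v\notin S$,
\begin{equation}\label{eq:quad}
g(S\cup\{v\})-g(S)=g(\{v\})+\sum_{u\in S}b_{uv},
\end{equation}
where $b_{uv}$ is $-\nu$ for a non-edge, $w_{uv}$ for an edge cut by $\cA$, and $2w_{uv}$ for any other edge. Since $|b_{uv}|\le8$ and $|g(\{v\})|\le4|\cA(v)|$, we get
\begin{equation}\label{eq:lip}
|g(S\cup\{v\})-g(S)|\le12\lambda d(v)\qquad\text{if $v$ is free and }|S|\le\lambda d(v).
\end{equation}
Second,
\begin{equation}\label{eq:edges}
g(S)=\frac\nu2\Bigl(\sum_{v\in S}|\cA(v)|-|S|^2\Bigr)+\sum_{e\in E}\varphi_e(S),
\end{equation}
where $\varphi_e(S)$ is $w_e+\nu$ if $e$ is inside $S$ and cut by $\cA$, is $-w_e-\nu/2$ if $e$ leaves $S$ and is not cut by $\cA$, and is $0$ otherwise. The first term of~\eqref{eq:edges} can be computed without looking at the graph.

\subsection{Drawing the windows}

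Call two vertices \emph{similar} if the ratio of their values $d(\cdot)$ is between $\eps$ and $1/\eps$. Let $N'(v)$ be the set of vertices in $N(v)$ similar to $v$. Then
\begin{equation}\label{eq:sim}
\sum_{u\in N'(v)}\frac1{d(u)}\le\frac1\eps.
\end{equation}

\begin{algo}{Windows}
\item Draw a landmark sample of rate $\theta$, and call its vertices \emph{roots}. Every vertex $z$ with a root in $N'(z)$ \emph{points} to the smallest such root.
\item Every free $v$ draws $k$ probes. If some probe is in $N'(v)$ and points to a root, then $v$ \emph{joins} the root to which the first such probe points.
\item For a root $r$, let $W_r$ be the set of vertices that joined it, and let $K_r$ be its atom (empty if $r$ is free). The root \emph{survives} if $|W_r|\le4k\,d(r)/\eps$ and $K_r$ contains no other root.
\item Output $(K_r,W_r)$ for each surviving root $r$, and $(\emptyset,\{v\})$ for each remaining free $v$.
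\end{algo}

The output pairs are disjoint. They are windows because $|K_r|\le2d(r)$ and $\eps^2d(r)\le d(v)\le d(r)/\eps^2$ for $v\in W_r$.

\begin{lemma}\label{lem:windows}
The expected total value of the windows is at least $\eps\theta\bigl(\Gamma_w(\cA)-\eps\,\vol(U)\bigr)$.
\end{lemma}
\begin{proof}
We assign to each $C\in\cO$ its own windows, of expected total value at least $\eps\theta\bigl(g(C)-\eps\,\vol(C\cap U)\bigr)$. Values are nonnegative, so we may assume that this quantity is positive.

By~\eqref{eq:sim}, a free vertex $v$ joins a root with probability at most $k\theta/\eps\le\frac12$. So if $C=\{v\}$ with $v$ free, then $(\emptyset,\{v\})$ is a window with probability at least $\frac12$, which suffices.

Any other $C$ satisfies~\eqref{eq:dense}. Hence, for all $r,v\in C$,
\[
|C|/2\le d(v)\le|C|/(2\eps)\qquad\text{and}\qquad|N(v)\cap N(r)\cap C|\ge\eps\,d(v).
\]
In particular, all vertices of $C$ are similar. Let $P$ be the atom in $C$ if there is one, and $P=C$ otherwise. In both cases $\sum_{r\in P}1/d(r)\ge2\eps$. We assign to $C$ the windows of the surviving roots in $P$.

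Fix $r\in P$ and condition on $r$ being a root. By~\eqref{eq:sim},
\[
\E|W_r|\le\sum_{z\in N'(r)}\sum_{v\in N'(z)}\frac k{d(v)}\le\frac{k\,d(r)}\eps.
\]
Also, $K_r$ contains another root with probability at most $\theta/0.9\le\frac14$. So $r$ survives with probability at least $\frac12$. A free $v\in C$ joins $r$ unless all its probes miss $N(r)\cap C$, or some probe $z$ has another root in $N'(z)$. These two events have total probability at most $e^{-\eps k}+k\theta/\eps=\mu$, and hence at most $2\mu$ given that $r$ survives.

The set $K_r\cup(C\cap W_r)$ is $C$ minus the free vertices that did not join $r$. By~\eqref{eq:lip}, given that $r$ survives, its expected gain is at least
\[
g(C)-24\lambda\mu\,\vol(C\cap U)\ge g(C)-\eps\,\vol(C\cap U).
\]
Finally, the expected number of surviving roots in $P$ is at least $\sum_{r\in P}\theta/(2d(r))\ge\eps\theta$.
\end{proof}

\subsection{Selecting a cluster in each window}

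Let $h=\lceil74\lambda/\eta\rceil$, $t=512\lambda^2h^5$, $\ell=\lambda th$ and $t'=\lceil(2^{\ell+6}/\eta)^2\rceil$. We estimate a sum $\sum_{u\in N(v)}\psi(u)$ with $|\psi|\le8$ by $d(v)$ times the average of $\psi$ over $j$ probes of $v$. This estimate is unbiased and has standard deviation at most $8d(v)/\sqrt j$.

Consider a window $(K,W)$. By~\eqref{eq:edges}, the quantity $a_v=g(K\cup\{v\})-g(K)$, for $v\in W$, is a known term plus such a sum. To estimate $g(K\cup X)$ for $X\subseteq W$, let $Y$ be the set of free vertices in the cluster of $\cA$ containing $K$ (with $Y=\emptyset$ if $K=\emptyset$). As $\cA$ respects the atoms, every edge with $\varphi_e(K\cup X)\ne0$ has an endpoint in $W\cup Y$. Assigning each such edge to its smallest endpoint in $W\cup Y$ writes $g(K\cup X)$ as a known term plus one such sum for each $v\in W\cup Y$.

\begin{algo}{Select}
\item Draw a landmark sample $L$ of rate $t$. In each window $(K,W)$, do the following.
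\item Every $v\in W$ draws a fee $\pi_v$ uniformly from $\{j\,d(v)/h^2:j=1,\dots,h\}$, and computes an estimate $\hat a_v$ of $a_v$ from $t$ probes.
\item For every subset $T$ of the first $\ell$ vertices of $L\cap W$ (of all of them, if there are fewer), let
\[
X_T=\Bigl\{v\in W:\ \hat a_v+\sum_{u\in T\setminus\{v\}}b_{uv}/p_u>\pi_v\Bigr\}.
\]
\item Estimate each $g(K\cup X_T)$ from $t'$ new probes per vertex. Choose the set $K\cup X_T$ with the largest estimate if that estimate is positive, and nothing otherwise.
\end{algo}

\begin{lemma}\label{lem:select}
The expected total gain of the chosen sets is at least the total value of the windows minus $\eta\,\vol(U)$.
\end{lemma}
\begin{proof}
Fix a window, and let $X^*\subseteq W$ maximize $f(X)=g(K\cup X)-\sum_{v\in X}\pi_v$, with ties broken by a fixed rule. Then $g(K\cup X^*)\ge\max_Xg(K\cup X)-\vol(W)/h$. We show that the correct guess $T$ nearly recovers $X^*$.

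For $v\in W$, let
\[
m_v=f(X^*\cup\{v\})-f(X^*\setminus\{v\})\qquad\text{and}\qquad\Delta_v=\max_{X\ni v}f(X)-\max_{X\not\ni v}f(X).
\]
If $v\in X^*$ then $m_v\ge\Delta_v\ge0$, and otherwise $m_v\le\Delta_v\le0$. Once the other fees are fixed, $\Delta_v$ is a constant minus $\pi_v$, so its $h$ possible values are $d(v)/h^2$ apart. Hence, with probability at least $1-1/h$, we have $|m_v|\ge d(v)/(2h^2)$, with $m_v>0$ exactly when $v\in X^*$.

Now fix all the fees, and with them $X^*$. By~\eqref{eq:quad}, $m_v=a_v+\sum_{u\in X^*\setminus\{v\}}b_{uv}-\pi_v$. So
\[
\hat m_v=\hat a_v+\sum_{u\in(X^*\cap L)\setminus\{v\}}b_{uv}/p_u-\pi_v
\]
is an unbiased estimate of $m_v$. Since $1/p_u-1\le d(u)/t$ and $\vol(W)\le\lambda^2d(v)^2$, its variance is at most
\[
\frac{64\,d(v)^2}t+\frac{64\,\vol(W)}t\le\frac{128\lambda^2d(v)^2}t.
\]
By Chebyshev's inequality, $|\hat m_v-m_v|<d(v)/(2h^2)$ with probability at least $1-1/h$. Also $\E|L\cap W|\le\lambda t$, so $|L\cap W|\le\ell$ with probability at least $1-1/h$.

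Let $T$ be the intersection of $X^*$ with the first $\ell$ vertices of $L\cap W$. If the three events above hold, then $v\in X_T$ if and only if $v\in X^*$. Thus $v\in X_T\sd X^*$ with probability at most $3/h$, and~\eqref{eq:lip} gives
\[
\E\,g(K\cup X_T)\ge\max_{X\subseteq W}g(K\cup X)-\frac{37\lambda}h\vol(W).
\]
Over all windows, this loses at most $\frac\eta2\vol(U)$.

Choosing by estimates rather than by true gains loses at most twice the largest estimation error. There are at most $2^\ell$ estimates in the window, each with expected error at most $8\,\vol(W\cup Y)/\sqrt{t'}$. A free vertex is in at most one set $W$ and at most one set $Y$. So the expected loss over all windows is at most $2^{\ell+5}\vol(U)/\sqrt{t'}\le\frac\eta2\vol(U)$.
\end{proof}

\subsection{The approximation guarantee}

\begin{theorem}\label{thm:ls}
For every weight function $w$, the output $\cA$ of Local-Search$(w)$ satisfies $\E\,\Gamma_w(\cA)\le3\eps\,\vol(U)$.
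\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:add}, \ref{lem:windows} and~\ref{lem:select},
\[
\E\bigl[\cost_w(\cA_i)-\cost_w(\cA_{i+1})\bigr]\ge\eps\theta\bigl(\E\,\Gamma_w(\cA_i)-2\eps\,\vol(U)\bigr).
\]
All the $\cA_i$ agree on pairs with no free endpoint. Among the other pairs, $\cA_0$ violates only edges. So $\cost_w(\cA_0)-\cost_w(\cA_R)\le4\,\vol(U)$. Averaging over $i<R$ and using $4/(\eps\theta R)\le\eps$ proves the claim.
\end{proof}

The complete algorithm is as follows.

\begin{algo}{Cluster}
\item Run Preclustering.
\item Run One-Flip independently $\Theta(\eps^{-1}\log n)$ times.
\item Among all the clusterings obtained, output the one of smallest estimated cost.
\end{algo}

For the last step, write $\cost(\cA)=2\,\mathrm{cut}(\cA)+\sum_{C\in\cA}\binom{|C|}2-m$, where $\mathrm{cut}(\cA)$ is the number of cut edges. The candidates agree on edges with no free endpoint, so it suffices to estimate the number of cut edges with a free endpoint. (If $U=\emptyset$, all candidates are equal.) Pick $v\in U$ with probability $d(v)/\vol(U)$ and a probe $u$ of $v$. Score $0$ if $\cA(u)=\cA(v)$; otherwise score $\frac12$ if $u$ is free and $1$ if it is not. The number we want is $\vol(U)$ times the expected score. By Hoeffding's inequality, $O(\eps^{-2}\log n)$ such trials determine it within $\eps\,\vol(U)$ for all candidates, w.h.p.

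\begin{theorem}\label{thm:ratio}
W.h.p., Cluster outputs a clustering of cost at most $(11/6+O(\eps))\,\opt$, where the constant in $O(\eps)$ is absolute.
\end{theorem}
\begin{proof}
Consider one run of One-Flip. Apply Theorem~\ref{thm:ls} to $\cA$, and then to $\cB$ given $\cA$. By Theorem~\ref{thm:flip} and Lemma~\ref{lem:ref},
\[
\E\min\{\cost(\cA),\cost(\cB)\}\le\tfrac14\bigl(\tfrac{22}3\opt+22\eps\,\vol(U)\bigr)\le\bigl(\tfrac{11}6+6c_0\eps\bigr)\opt.
\]
By Markov's inequality, the minimum is at most $1+\eps$ times this bound with probability at least $\eps/(1+\eps)$. So w.h.p.\ this happens in some run. The final choice adds at most $4\eps\,\vol(U)\le4c_0\eps\,\opt$.
\end{proof}

\section{Sublinear, Streaming and MPC Implementations}

After rescaling $\eps$, Theorem~\ref{thm:ratio} gives the ratio in Theorem~\ref{thm:main}. It remains to count resources. Hidden constants now depend on $\eps$, and we abort in the unlikely event that a bound is exceeded.

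Cluster reads the graph only through the degrees, $O(\log n)$ probes per vertex, and $O(\log n)$ landmark samples of total rate $O(\log n)$. All of these can be drawn in advance. The total length of the landmark lists is a sum of independent terms in $[0,n]$ with mean $O(n\log n)$, so it is $O(n\log n)$ w.h.p.

A round of Local-Search keeps $O(1)$ words per vertex: its degree, atom, window and cluster, its cluster before the flip, and a constant number of bits and estimates. The round consists of $O(1)$ steps of two kinds. Either such data is passed along probes and landmark lists, or it is aggregated over each atom, cluster or window and returned to the members. In particular, $b_{uv}$ is needed only when $u$ is a landmark, and $\varphi_{uv}$ only when $u$ is a probe of $v$.

In Preclustering, computing $B_r$ requires the lists of the landmarks $u\in N(r)$ with $d(u)\le2d(r)$, and a vertex on none of these lists is not in $B_r$. Their total length is a sum of independent terms in $[0,2d(r)]$ with mean $O(d(r)\log n)$. So w.h.p.\ it is $O(d(r)\log n)$ for all $r$.

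\paragraph{Sublinear time.}
The samples are drawn in $O(n\log n)$ time. Using arrays, each of the $O(\log n)$ rounds takes time linear in $n$ and the length of its landmark lists, and each candidate is evaluated in $O(n)$ time. Testing whether a landmark $r$ is tight takes $O(d(r)+\log n)$ time, by marking $N(r)$ in an array. We compute $B_r$ only when it is to be output. These sets are disjoint and have $|B_r|\ge d(r)/2$, so they take $\sum_rO(d(r)\log n)=O(n\log n)$ time in total.

\paragraph{Streaming.}
We maintain degrees by counters and probes by reservoir sampling. For a landmark sample of rate $\rho$, every vertex $u$ draws $\zeta_u\in(0,1]$ uniformly before the stream starts. It stores its list as long as the current value of $d(u)$ is at most $\rho/\zeta_u$, and erases the list afterwards. At every moment we then hold landmark samples of the graph seen so far. A union bound over the at most $n^2$ moments shows that the space is $O(n\log n)$ throughout, w.h.p. After the pass we run the sublinear-time algorithm on the samples.

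\paragraph{MPC.}
Isolated vertices are singletons and take no part, so at most $2m$ vertices are involved. With $n^\delta$ memory per machine, polynomially many records can be sorted, and their prefix sums computed, w.h.p.\ in $O(1/\delta)$ rounds and linear total memory~\cite{GSZ11}. As usual, this lets us aggregate records by key, and join two tables on a key in memory linear in the input and output. Drawing the samples and both kinds of steps above take a constant number of these operations.

In Preclustering we compute $B_r$ for all tight $r$ at once, in total memory $\sum_rO(d(r)\log n)=O(m\log n)$. We keep $B_r$ if $r$ is its smallest tight vertex, which gives the same atoms by Theorem~\ref{thm:pre}. The $O(\log n)$ runs of One-Flip proceed side by side, each in $O(m)$ memory, and the costs of their outputs can be computed exactly. Altogether we use $O(1/\delta)$ rounds and $O(m\log n)$ memory. This completes the proof of Theorem~\ref{thm:main}.

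\end{document}
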